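\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Hirzebruch's Prize Question for Actions by Homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Monster has no nontrivial action by homeomorphisms on a closed, connected, oriented $24$-manifold $M$ with $\hat A(M)=1$ and $\hat A(M,T_{\mathbb C})=0$. This extends Gettig's theorem on smooth actions to arbitrary continuous actions on topological manifolds. It follows from a sharp vanishing theorem for the characteristic numbers modulo $p$ of a manifold on which a finite Heisenberg group acts by homeomorphisms.
\end{abstract}

\subjclass{57S17, 57R20, 55N91, 20D08}

\keywords{Monster group, prize manifold, characteristic number, continuous action}

\maketitle

\section{Introduction}\label{S:1}

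Let $M$ be a closed, connected, oriented $24$-manifold, let $\hat A(M)$ be its $\hat A$-genus, and let $\hat A(M,T_{\mathbb C})$ be its $\hat A$-genus twisted by the complexified tangent bundle. Both numbers are rational combinations of Pontryagin numbers, and so they are defined even if $M$ is only a topological manifold. We call $M$ a {\it prize manifold} if
$$\hat A(M)=1\quad\text{and}\quad \hat A(M,T_{\mathbb C})=0.$$
If moreover $p_1(M)=0$, then the Witten genus of $M$ is $(j-744)\Delta$, and $j-744$ is the graded dimension of the moonshine module of the Monster simple group $\mathbb M$.

Hirzebruch asked for a smooth, spin, prize manifold with $p_1(M)=0$, and for an action of $\mathbb M$ on it by diffeomorphisms, cf.\ pp 86--87 of \cite{H-B-J}. Mahowald and Hopkins \cite{M-H} proved that the manifold exists. Gettig \cite{Ge} recently proved that a nontrivial smooth action does not. He applied the Atiyah-Segal fixed point formula to a Sylow $13$-subgroup of $\mathbb M$, and obtained the congruence $\hat A(M,T_{\mathbb C})\equiv 24\hat A(M)$ modulo $13$. We take both the choice of this subgroup and the form of the congruence from \cite{Ge}.

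Gettig's theorem leaves open the topological form of the question, namely, whether $\mathbb M$ is a subgroup of the homeomorphism group of a prize manifold. Index theory does not apply here. A continuous action need not preserve an elliptic operator, and its fixed sets may be wildly embedded, with no normal bundle, cf.\ \cite{Bi}. An obstruction that comes from the Dirac operator can in fact disappear for continuous actions. For example, there are exotic spheres with no nontrivial smooth action of ${\rm SO}(3)$ by \cite{L-Y}, although ${\rm SO}(3)$ acts on each of them by homeomorphisms.

We answer the topological question in the negative, with no regularity assumption on the action or on the manifold. The result that we need holds for every prime $p$. Suppose that the Heisenberg group of order $p^{2r+1}$ acts effectively by homeomorphisms on a closed, connected $n$-manifold, which is oriented if $p$ is odd. We show that all the topological characteristic numbers of the manifold vanish modulo $p$ when $n<2p^r$ and $p$ is odd, and when $n<2^r$ and $p=2$. Another consequence is that every closed, connected, smooth manifold of dimension less than $4096$, on which $\mathbb M$ acts nontrivially by homeomorphisms, is a boundary.

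For smooth actions of abelian $p$-groups, theorems of this kind go back to Conner and Floyd \cite{C-F}. Haution \cite{H1,H2} studied the restrictions that a Chern number prime to $p$ places on an algebraic action of a nonabelian $p$-group on a smooth projective variety. The idea of testing an action by extending the top cohomology class to the Borel construction is due to Gottlieb \cite{Go} and Browder \cite{Br}. Our other tools are the localization theorem and the dimension formula of Borel \cite{Bo}. The local terms in the resulting fixed point formula cannot be computed for a wild action. We bound their degrees instead, and this bound is enough to make their polynomial parts cancel.

The plan of the paper is as follows:
In Section 2, we describe the Heisenberg group and prove a cancellation lemma for rational functions.
In Section 3, we bound the dimensions of the components of the fixed set of its center.
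In Section 4, we define the local terms and bound their degrees.
In Section 5, we prove the vanishing theorem for characteristic numbers.
In Section 6, we apply it to the Monster.

\section{The Heisenberg Group $E$}\label{S:2}

Let $p$ be a prime, and let $r$ be a positive integer. Set $d=2$ if $p$ is odd, and $d=1$ if $p=2$. Unless other coefficients are shown, cohomology is \v Cech cohomology with coefficients in $\mathbb F_p$.

The {\it Heisenberg group} $E=E(p,r)$ is the set $\mathbb F_p\times\mathbb F_p^r\times\mathbb F_p^r$ with the product
$$(c,a,b)(c',a',b')=(c+c'+b\cdot a',\,a+a',\,b+b').$$
This is the extraspecial group $p_+^{1+2r}$. Define subgroups
$$Z=\{(c,0,0)\},\quad A'=\{(0,a,0)\},\quad A=Z\times A'.$$
Then $Z$ is the center of $E$, and $A$ is a normal, elementary abelian subgroup of rank $r+1$. Conjugation by $(c',a',b)$ acts on $A$ by
\begin{equation}\label{E:1}
(c,a,0)\mapsto(c+b\cdot a,\,a,\,0).
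\end{equation}

Let $R$ be the subalgebra of $H^*(BA)$ generated by $H^1(BA)$ if $p=2$, and by the Bockstein image of $H^1(BA)$ if $p$ is odd. Then $R$ is the symmetric algebra of ${\rm Hom}(A,\mathbb F_p)$, and so
$$R=\mathbb F_p[t,y_1,\ldots,y_r]$$
where $t,y_1,\ldots,y_r$ correspond to the coordinates $c,a_1,\ldots,a_r$ and have cohomological degree $d$. Reduction modulo nilpotent elements is a retraction $H^*(BA)\to R$ that commutes with the action of $E$.

Let $Y$ be the $\mathbb F_p$-span of $y_1,\ldots,y_r$. By Formula \ref{E:1}, an element $g$ of $E$ fixes $Y$ pointwise and maps $t$ to $t+\ell_g$ for some $\ell_g$ in $Y$, and $g\mapsto\ell_g$ induces an isomorphism from $E/A$ to $Y$. We identify $E/A$ with $Y$.

The subgroups of $A$ of index $p$ that do not contain $Z$ are the kernels of the $p^r$ linear forms $t+\ell$, with $\ell$ in $Y$. We call these subgroups the {\it complements} of $Z$. The group $Y$ permutes the complements simply transitively.

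Let $k=\mathbb F_p(y_1,\ldots,y_r)$, and let $K=k(t)$ be the field of fractions of $R$. If $h\in K$, let $\deg_t h$ be the degree in $t$ of the numerator of $h$ minus that of the denominator, with $\deg_t0=-\infty$. The {\it polynomial part} of $h$ is the unique element $[h]$ of $k[t]$ such that $\deg_t(h-[h])<0$. The map $h\mapsto[h]$ is additive and commutes with the action of $Y$.

\begin{lemma}\label{L:2.1}
Let $B$ be a subgroup of $Y$, and let $h$ be an element of $K$ that is fixed by $B$. If $\deg_t h<p^r-|B|$, then
$$\sum_{\ell\in Y/B}[h(t+\ell)]=0.$$
\end{lemma}
\begin{proof}
Let $q=p^r/|B|$. If $q=1$, then $\deg_th<0$, and so $[h]=0$. Assume that $q>1$.

If $U$ is a finite additive subgroup of $k$, let $N_U(t)=\prod_{u\in U}(t-u)$. The polynomial $N_U$ is additive, and so its derivative is constant. A polynomial $P$ in $k[t]$ that is fixed by $B$ is a polynomial in $N_B$, by induction on its degree, since $P-P(0)$ is divisible by $N_B$ and the quotient is fixed by $B$. Hence $[h]=Q(N_B(t))$ for a polynomial $Q$ over $k$. As $\deg_th<|B|(q-1)$, the degree of $Q$ is at most $q-2$.

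The polynomial $N_B$ maps $Y/B$ isomorphically onto a subgroup $W$ of $k$ of order $q$. Therefore
$$\sum_{\ell\in Y/B}[h(t+\ell)]=\sum_{w\in W}Q(N_B(t)+w),$$
and it suffices to show that $\sum_{w\in W}w^i=0$ for $0\leq i\leq q-2$, where $0^0=1$. Expanding in powers of $1/t$, we have that
$$\sum_{i\geq0}\Big(\sum_{w\in W}w^i\Big)t^{-i-1}=\sum_{w\in W}\frac{1}{t-w}=\frac{N_W'(t)}{N_W(t)}.$$
The last expression has a constant numerator and a denominator of degree $q$, and so the coefficients of $t^{-1},\ldots,t^{-(q-1)}$ are zero.
\end{proof}

\section{On the Fixed Sets of a Continuous Action}\label{S:3}

In this section and the next, $M$ is a closed, connected, topological $n$-manifold, oriented if $p$ is odd, on which $E$ acts effectively by homeomorphisms. If $p$ is odd, then $E$ preserves the orientation, since $E$ has odd order.

The fixed set $M^H$ of a subgroup $H$ need not be a manifold. The next theorem collects the classical results of Smith and Borel that we use in place of the slice representation, cf.\ Chapters I, V, and XIII of \cite{Bo}. Dimension means cohomological dimension over $\mathbb F_p$.

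\begin{theorem}\label{T:3.1}
Let $V$ be an elementary abelian $p$-group that acts by homeomorphisms on a compact, connected, $\mathbb F_p$-cohomology manifold $X$ of dimension $m$. Then
\begin{enumerate}
\item The set $X^V$ has finitely many components, and each component is an $\mathbb F_p$-cohomology manifold whose codimension is divisible by $d$. This codimension is positive unless $V$ acts trivially.
\item Let $C$ be a component of $X^V$. For each subgroup $H$ of $V$, let $m(H)$ be the dimension of the component of $X^H$ that contains $C$. Then
$$m-m(V)=\sum_H\big(m(H)-m(V)\big)$$
where $H$ varies over the subgroups of $V$ of index $p$.
\end{enumerate}
\end{theorem}

As $A$ is normal in $E$, the group $Y=E/A$ permutes the components of $M^A$.

\begin{lemma}\label{L:3.2}
Let $C$ be a component of $M^A$, let $B$ be the stabilizer of $C$ in $Y$, and let $F$ be the component of $M^Z$ that contains $C$. Then $\dim F\leq n-d|B|$.
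\end{lemma}
\begin{proof}
For each subgroup $H$ of $A$, let $n(H)$ be the dimension of the component of $M^H$ that contains $C$. The group $A$ leaves $F$ invariant, since $A$ permutes the components of $M^Z$ and fixes $C$. Apply Theorem \ref{T:3.1}(2) to the action of $A$ on $M$ and to the action of $A/Z$ on $F$, and subtract the second formula from the first. We obtain
\begin{equation}\label{E:2}
n-\dim F=\sum_H\big(n(H)-n(A)\big)
\end{equation}
where $H$ now varies over the complements of $Z$.

By Theorem \ref{T:3.1}(1), each term of the sum is a nonnegative multiple of $d$. The sum is positive, since $Z$ acts nontrivially, and so some term is at least $d$.

If $g$ is an element of $E$ such that $gC=C$, then $g$ maps the component of $M^H$ containing $C$ onto the component of $M^{gHg^{-1}}$ containing $C$. Hence $n(H)$ is constant on each orbit of $B$. The group $B$ acts freely on the set of complements. Therefore, at least $|B|$ of the terms in Formula \ref{E:2} are at least $d$.
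\end{proof}

\section{Local Terms}\label{S:4}

If a finite group $G$ acts on a space $X$, we write $H_G^*(X)$ for the cohomology of the Borel construction $EG\times_GX$. We use the localization theorem in the following form, cf.\ \S 4 of \cite{Q} and Chapter 3 of \cite{A-P}.

\begin{theorem}\label{T:4.1}
Let $V$ be an elementary abelian $p$-group that acts by homeomorphisms on a finite-dimensional, locally compact, separable, metric space $X$. Let $\Lambda$ be a set of nonzero linear forms on $V$, regarded as classes in $H^d(BV)$. Let $X_\Lambda$ be the set of points $x$ of $X$ such that no element of $\Lambda$ vanishes identically on the stabilizer of $x$. Then the restriction $H_V^*(X)\to H_V^*(X_\Lambda)$ becomes an isomorphism when the elements of $\Lambda$ are inverted.
\end{theorem}

Let $\pi_!:H_A^*(M)\to H^{*-n}(BA)$ be integration along the fiber of the Borel construction. Compose $\pi_!$ with the retraction onto $R$, and extend scalars to $K$. This defines a $K$-linear map
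$$\varphi:H_A^*(M)\otimes_RK\to K.$$
The group $E$ acts semilinearly on both sides, and $\varphi$ is equivariant by the naturality of $\pi_!$. If $u\in H_A^n(M)$, then $\varphi(u)$ is the value of $u|_M$ on the fundamental class $[M]$.

By Theorem \ref{T:4.1}, with $\Lambda$ the set of all nonzero linear forms, restriction is an isomorphism of algebras
\begin{equation}\label{E:3}
H_A^*(M)\otimes_RK\cong H_A^*(M^A)\otimes_RK.
\end{equation}
For each component $C$ of $M^A$, let $\epsilon_C$ be the idempotent of $H_A^*(M)\otimes_RK$ that restricts to $1$ on $C$ and to $0$ on the other components. The {\it local term} at $C$ of a class $u$ in $H_A^n(M)$ is defined to be the rational function
$$\lambda(u,C)=\varphi(\epsilon_Cu).$$
The sum of the idempotents $\epsilon_C$ is the identity, and so
\begin{equation}\label{E:4}
\langle u|_M,[M]\rangle=\sum_C\lambda(u,C).
\end{equation}
Formula \ref{E:4} also holds when $M^A$ is empty, since both sides of Formula \ref{E:3} are then zero. By the equivariance of $\varphi$, we have for each $g$ in $E$ that
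\begin{equation}\label{E:5}
\lambda(gu,gC)=g\,\lambda(u,C).
\end{equation}

For a smooth action, $\lambda(u,C)$ is obtained by integrating, over $C$, the quotient of $u$ by the equivariant Euler class of the normal bundle. The next lemma is our substitute for this formula. Its proof uses Poincar\'e duality in the ambient manifold only.

\begin{lemma}\label{L:4.2}
Let $u$ be a class in $H_A^n(M)$, let $C$ be a component of $M^A$, and let $F$ be the component of $M^Z$ that contains $C$. Then
$$\deg_t\lambda(u,C)\leq(\dim F)/d.$$
\end{lemma}
\begin{proof}
The stabilizer in $A$ of a point of $M-M^Z$ meets $Z$ trivially, and so lies in a complement of $Z$. Apply Theorem \ref{T:4.1} to $M-M^Z$, with $\Lambda=\{t+\ell:\ell\in Y\}$. We find that there is a product $s$ of elements of $\Lambda$ such that $su$ restricts to zero on $M-M^Z$. Let $e$ be the number of factors of $s$. Then $\deg_ts=e$, and $su$ is the image of a class
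$$\xi\in H_A^{n+de}(M,M-M^Z).$$

The fixed set of $A'$ in $F$ is $F\cap M^A$. By Theorem \ref{T:4.1}, applied to the action of $A'$ on $F$, there are a nonzero homogeneous polynomial $s'$ in $\mathbb F_p[y_1,\ldots,y_r]$ and a homogeneous class $\theta$ in $H_{A'}^*(F)$ that restricts to $s'$ on $C$ and to $0$ on the other components of $F\cap M^A$.

We now replace the Borel construction by a closed manifold. Let $S$ be an odd-dimensional sphere on which $Z$ acts freely and linearly, and let $S'$ be a product of $r$ such spheres, with the product action of $A'$. Take the dimensions so large that $S\times S'$ can be used in place of $EA$ in all degrees up to $n+de+\deg\theta+1$. Let
$$L=S/Z,\quad L'=S'/A',\quad X=(S\times S'\times M)/A.$$
Then $X$ is a closed manifold that fibers over $L\times L'$ with fiber $M$, and all these manifolds are oriented over $\mathbb F_p$.

Let $X_0$ be the subbundle of $X$ with fiber $M^Z$. As $Z$ acts trivially on $F$, the component of $X_0$ with fiber $F$ is $L\times F'$, where $F'=(S'\times F)/A'$. The space $F'$ fibers over $L'$ with fiber $F$, and so the Leray spectral sequence gives
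\begin{equation}\label{E:6}
H^i(F')=0\quad\text{for}\ \ i>\dim L'+\dim F.
\end{equation}
We regard a class in $H^*(F')$ as a class in $H^*(X_0)$ by pulling it back to $L\times F'$ and extending it by zero to the other components of $X_0$.

Every class $\alpha$ in $H^*(X_0)$ extends to an open neighborhood $O$ of $X_0$, and any two extensions agree on a smaller neighborhood, by the continuity of \v Cech cohomology. By excision, we have $H^*(X,X-X_0)\cong H^*(O,O-X_0)$. Hence, the product of $\alpha$ and $\xi$ is a well-defined element of $H^*(X,X-X_0)$. We denote its image in $H^*(X)$ by $\alpha\cdot\xi$. The map $\alpha\mapsto\alpha\cdot\xi$ is linear over $H^*(L\times L')$, and $\alpha\cdot\xi$ restricts to $\alpha su$ on $X_0$.

In particular, $\theta\cdot\xi$ represents a class in $H_A^*(M)$ that restricts to $s'su$ on $C$ and to $0$ on the other components of $M^A$. By Formula \ref{E:3}, we have that
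\begin{equation}\label{E:7}
\varphi(\theta\cdot\xi)=s's\,\lambda(u,C).
\end{equation}

Suppose that $t^i$ occurs in the polynomial $\varphi(\theta\cdot\xi)$. Then $\pi_!(\theta\cdot\xi)$ has a nonzero component in $H^{di}(L)\otimes H^*(L')$. By Poincar\'e duality in $L\times L'$, there are homogeneous classes $\beta$ in $H^{\dim L-di}(L)$ and $\beta'$ in $H^*(L')$ such that
$$0\neq\big\langle\beta\beta'\,\pi_!(\theta\cdot\xi),[L\times L']\big\rangle=\pm\big\langle\beta\,\big((\beta'\theta)\cdot\xi\big),[X]\big\rangle.$$
Hence $\beta'\theta$ is a nonzero class in $H^*(F')$. Comparing degrees with the dimension of $X$ gives
$$(\dim L-di)+\deg(\beta'\theta)+(n+de)=\dim L+\dim L'+n,$$
and so $\deg(\beta'\theta)=\dim L'+d(i-e)$. By Formula \ref{E:6}, we have $d(i-e)\leq\dim F$. Therefore
$$\deg_t\varphi(\theta\cdot\xi)\leq e+(\dim F)/d.$$
As $\deg_t(s's)=e$, Formula \ref{E:7} gives the desired inequality.
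\end{proof}

\section{The Vanishing of Characteristic Numbers}\label{S:5}

We now combine Lemmas \ref{L:2.1}, \ref{L:3.2}, and \ref{L:4.2}.

\begin{theorem}\label{T:5.1}
Let $M$ be a closed, connected, topological $n$-manifold, oriented if $p$ is odd, on which $E=E(p,r)$ acts effectively by homeomorphisms. If $n<dp^r$, then the restriction
$$H_E^n(M;\mathbb F_p)\to H^n(M;\mathbb F_p)$$
is zero.
\end{theorem}
\begin{proof}
Let $u$ in $H_A^n(M)$ be the restriction of a class in $H_E^n(M)$. Then $u$ is fixed by $E$. We must show that $\langle u|_M,[M]\rangle=0$. This number lies in $\mathbb F_p$, and so it is equal to its polynomial part. By Formula \ref{E:4}, we have that
\begin{equation}\label{E:8}
\langle u|_M,[M]\rangle=\sum_C[\lambda(u,C)].
\end{equation}

Let $C$ be a component of $M^A$, let $B$ be its stabilizer in $Y$, and let $h=\lambda(u,C)$. By Formula \ref{E:5}, the function $h$ is fixed by $B$, and the local terms at the components in the orbit of $C$ are the functions $h(t+\ell)$, with $\ell$ in $Y/B$. By Lemmas \ref{L:3.2} and \ref{L:4.2}, we have that
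$$\deg_th\leq\frac{n}{d}-|B|<p^r-|B|.$$
Hence, the orbit of $C$ contributes zero to Formula \ref{E:8} by Lemma \ref{L:2.1}. This holds for every orbit, and so the sum is zero.
\end{proof}

The bound in Theorem \ref{T:5.1} is sharp for all $p$ and $r$. The group $E$ has a faithful representation $W$ of dimension $p^r$, which we take to be complex if $p$ is odd and real if $p=2$. Then $E$ acts smoothly and effectively on the projective space of the sum of $W$ and a trivial line. This manifold has dimension $dp^r$, and its Euler characteristic is prime to $p$. Therefore, its equivariant Euler class restricts to a nonzero class of top degree modulo $p$.

Let $B{\rm Top}$ and $B{\rm STop}$ be the classifying spaces of stable topological microbundles and of oriented ones. Let $\mathbb Z_{(13)}$ be the ring of rational numbers with denominator prime to $13$.

\begin{lemma}\label{L:5.2}
The map $H^i(B{\rm STop};\mathbb Z_{(13)})\to H^i(B{\rm SO};\mathbb Z_{(13)})$ is an isomorphism for all $i\leq24$.
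\end{lemma}
\begin{proof}
The fiber of $B{\rm SO}\to B{\rm STop}$ is ${\rm Top}/{\rm O}$. By Essay V of \cite{K-S}, its only nonzero homotopy group below degree $5$ is $\pi_3=\mathbb Z/2$, and $\pi_i$ is the group $\Theta_i$ of homotopy $i$-spheres for $i\geq5$. By the Serre spectral sequence, it suffices to show that $\Theta_i$ has finite order prime to $13$ for $5\leq i\leq24$.

By \cite{K-M}, the group $\Theta_i$ is an extension of a subgroup of the cokernel of the $J$-homomorphism by $bP_{i+1}$. The only $13$-torsion in the stable stems of degree at most $24$ is in degree $23$, and lies in the image of $J$. The group $bP_{i+1}$ has order at most $2$ unless $4$ divides $i+1$. The odd parts of the orders of $bP_8$, $bP_{12}$, $bP_{16}$, $bP_{20}$, $bP_{24}$ are
$$7,\quad 31,\quad 127,\quad 7\cdot73,\quad 23\cdot89\cdot691,$$
and none of these is divisible by $13$.
\end{proof}

The rational Pontryagin classes of an oriented topological manifold are defined by the isomorphism $H^*(B{\rm STop};\mathbb Q)\cong H^*(B{\rm SO};\mathbb Q)$. By Lemma \ref{L:5.2}, the Pontryagin numbers of a closed, oriented, topological $24$-manifold lie in $\mathbb Z_{(13)}$.

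\begin{theorem}\label{T:5.3}
Let $M$ be a closed, connected, topological $n$-manifold, oriented if $p$ is odd, on which $E(p,r)$ acts effectively by homeomorphisms. Assume that $n<dp^r$. Then
\begin{enumerate}
\item Every characteristic number of $M$ defined by a class in $H^n(B{\rm STop};\mathbb F_p)$ for $p$ odd, or by a class in $H^n(B{\rm Top};\mathbb F_2)$ for $p=2$, is zero.
\item If $p=2$, then all the Stiefel-Whitney numbers of $M$ are zero.
\item If $p=3$ and $M$ has a smooth structure, not necessarily preserved by the action, then all the Pontryagin numbers of $M$ are divisible by $3$.
\item If $p=13$ and $n=24$, then all the Pontryagin numbers of $M$ lie in $13\,\mathbb Z_{(13)}$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $S$ be a closed, $(n+1)$-connected, smooth manifold on which $E$ acts freely and smoothly, for example, a suitable complex Stiefel manifold. Then $X=(S\times M)/E$ is a closed topological manifold, oriented if $p$ is odd, and $H^n(X)\cong H_E^n(M)$. A fiber $M$ of the bundle $X\to S/E$ has a product neighborhood, and so the stable tangent microbundle of $X$ restricts to that of $M$. Hence, every stable characteristic class of $M$ of degree $n$ is the restriction of a class in $H_E^n(M)$, and so is zero by Theorem \ref{T:5.1}.

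(2) The Stiefel-Whitney classes are defined by applying Steenrod squares to the Thom class, and so they come from $B{\rm Top}$. Thus Part 1 applies.

(3) By Wu's theorem, cf.\ \S 19 of \cite{M-S}, the reduction of $p_i$ modulo $3$ corresponds, under the Thom isomorphism, to the $i$th reduced power of the Thom class. Hence, it comes from $B{\rm STop}$, and Part 1 applies.

(4) By Lemma \ref{L:5.2}, each monomial of degree $24$ in the Pontryagin classes comes from $H^{24}(B{\rm STop};\mathbb Z_{(13)})$. Apply Part 1 to its reduction modulo $13$.
\end{proof}

\section{Actions of the Monster}\label{S:6}

In this section, we show that a prize manifold has a Pontryagin number prime to $13$, and we deduce our main result.

\begin{lemma}\label{L:6.1}
If $M$ is a closed, oriented $24$-manifold, then $\hat A(M,T_{\mathbb C})-24\hat A(M)$ is a linear combination of the Pontryagin numbers of $M$ with coefficients in $\mathbb Z_{(13)}$.
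\end{lemma}
\begin{proof}
Write the total Pontryagin class of $M$ formally as $\prod_{i=1}^{12}(1+x_i^2)$. By definition, the number in question is the value on $[M]$ of the part of degree $12$ in $x_1,\ldots,x_{12}$ of
$$\Big(\prod_{i=1}^{12}\frac{x_i/2}{\sinh(x_i/2)}\Big)\sum_{i=1}^{12}(e^{x_i}+e^{-x_i}-2).$$
The coefficients of the second factor lie in $\mathbb Z_{(13)}$ through degree $12$, since $13$ does not divide $12!$. This factor has no terms of degree less than $2$, and so the first factor is needed only through degree $10$. Through degree $10$, the series $\sinh(x/2)/(x/2)$ has constant term $1$ and denominators that divide $2^{10}\cdot11!$. Hence, the coefficients of its reciprocal lie in $\mathbb Z_{(13)}$ in this range.

Therefore, the part of degree $12$ is a symmetric polynomial in $x_1^2,\ldots,x_{12}^2$ over $\mathbb Z_{(13)}$, and so it is a polynomial over $\mathbb Z_{(13)}$ in the Pontryagin classes.
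\end{proof}

\begin{theorem}\label{T:6.2}
Let $M$ be a closed, connected, topological $n$-manifold on which the Monster $\mathbb M$ acts nontrivially by homeomorphisms. Then
\begin{enumerate}
\item If $n=24$ and $M$ is oriented, then $\hat A(M,T_{\mathbb C})-24\hat A(M)$ lies in $13\,\mathbb Z_{(13)}$.
\item The manifold $M$ is not a prize manifold.
\item If $n<1458$, and $M$ is oriented and has a smooth structure, then all the Pontryagin numbers of $M$ are divisible by $3$.
\item If $n<4096$, then all the Stiefel-Whitney numbers of $M$ are zero. If also $M$ has a smooth structure, then $M$ bounds a compact smooth manifold.
\end{enumerate}
\end{theorem}
\begin{proof}
The action is effective, since $\mathbb M$ is simple. By \cite{Atlas}, the group $\mathbb M$ contains the extraspecial groups $13_+^{1+2}$, $3_+^{1+12}$, and $2_+^{1+24}$. Hence $E(13,1)$, $E(3,6)$, and $E(2,12)$ act effectively on $M$.

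(1) As $24<2\cdot13$, this follows from Theorem \ref{T:5.3}(4) and Lemma \ref{L:6.1}.

(2) A prize manifold has $\hat A(M,T_{\mathbb C})-24\hat A(M)=-24$, which is not in $13\,\mathbb Z_{(13)}$. This contradicts Part 1.

(3) As $1458=2\cdot3^6$, this follows from Theorem \ref{T:5.3}(3).

(4) As $4096=2^{12}$, the first assertion follows from Theorem \ref{T:5.3}(2). The second then follows from Thom's theorem that a closed smooth manifold with no nonzero Stiefel-Whitney number is a boundary, cf.\ \S 4 of \cite{M-S}.
\end{proof}

Theorem \ref{T:6.2} does not exclude an action of $\mathbb M$ on a spin $24$-manifold with $\hat A(M)=1$ and $\hat A(M,T_{\mathbb C})\equiv24$ modulo $13$. Such a manifold is not a prize manifold, and we do not know whether such an action exists.

\begin{thebibliography}{99}

\bibitem{A-P} C. Allday and V. Puppe, \emph{Cohomological Methods in Transformation Groups}, Cambridge Stud. Adv. Math. 32, Cambridge Univ. Press, Cambridge, 1993.

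\bibitem{Bi} R.H. Bing, \emph{A homeomorphism between the 3-sphere and the sum of two solid horned spheres}, Ann. of Math. \textbf{56} (1952), 354--362.

\bibitem{Bo} A. Borel, \emph{Seminar on Transformation Groups}, Ann. Math. Studies 46, Princeton Univ. Press, Princeton, NJ, 1960.

\bibitem{Br} W. Browder, \emph{Pulling back fixed points}, Invent. Math. \textbf{87} (1987), 331--342.

\bibitem{C-F} P.E. Conner and E.E. Floyd, \emph{Differentiable Periodic Maps}, Springer-Verlag, Berlin, 1964.

\bibitem{Atlas} J.H. Conway, R.T. Curtis, S.P. Norton, R.A. Parker, and R.A. Wilson, \emph{Atlas of Finite Groups}, Clarendon Press, Oxford, 1985.

\bibitem{Ge} K. Gettig, \emph{On $p$-group actions and index divisibilities}, arXiv:2611.28449 (2026).

\bibitem{Go} D.H. Gottlieb, \emph{The trace of an action and the degree of a map}, Trans. Amer. Math. Soc. \textbf{293} (1986), 381--410.

\bibitem{H1} O. Haution, \emph{Fixed point theorems involving numerical invariants}, Compos. Math. \textbf{155} (2019), 260--288.

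\bibitem{H2} O. Haution, \emph{Essential $p$-dimension and Chern numbers}, arXiv:2608.08877 (2026).

\bibitem{H-B-J} F. Hirzebruch, T. Berger, and R. Jung, \emph{Manifolds and Modular Forms}, Aspects of Math. E20, Vieweg, Braunschweig, 1992.

\bibitem{K-M} M.A. Kervaire and J.W. Milnor, \emph{Groups of homotopy spheres: I}, Ann. of Math. \textbf{77} (1963), 504--537.

\bibitem{K-S} R.C. Kirby and L.C. Siebenmann, \emph{Foundational Essays on Topological Manifolds, Smoothings, and Triangulations}, Ann. Math. Studies 88, Princeton Univ. Press, Princeton, NJ, 1977.

\bibitem{L-Y} H.B. Lawson and S.-T. Yau, \emph{Scalar curvature, non-abelian group actions, and the degree of symmetry of exotic spheres}, Comment. Math. Helv. \textbf{49} (1974), 232--244.

\bibitem{M-H} M. Mahowald and M. Hopkins, \emph{The structure of 24 dimensional manifolds having normal bundles which lift to $BO[8]$}, In: Recent Progress in Homotopy Theory, Contemp. Math. 293, Amer. Math. Soc., Providence, RI, 2002, 89--110.

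\bibitem{M-S} J.W. Milnor and J.D. Stasheff, \emph{Characteristic Classes}, Ann. Math. Studies 76, Princeton Univ. Press, Princeton, NJ, 1974.

\bibitem{Q} D. Quillen, \emph{The spectrum of an equivariant cohomology ring: I}, Ann. of Math. \textbf{94} (1971), 549--572.

\end{thebibliography}
\end{document}
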